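\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Free Fisher Information and Comparison of Projections]
{Free Fisher Information, Comparison of Projections and Factoriality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shlyakhtenko's criterion for factoriality in terms of
the free Fisher information of an infinite family of variables, in both its
tracial and its non-tracial form. A resolvent identity shows that any two
projections of a subalgebra $B$ are comparable as soon as one non-zero variable
has finite free Fisher information relative to $B$. The size of the Fisher
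information plays no role. The same identity shows that, in a finite algebra,
such a variable is fixed by the modular group.
\end{abstract}
\maketitle

\section{Introduction.}

Voiculescu proved that a tuple with finite microstates free entropy generates a
factor \cite{voi3}. The corresponding question for his microstates-free
quantities \cite{voi5} was taken up by Shlyakhtenko \cite{shl}, who defined the
free Fisher information $\Phi^*_\phi(X:B)$ for an arbitrary faithful normal
state $\phi$. His criterion says that a tracial algebra $M$, generated by
subalgebras $B_1\subset B_2\subset\cdots$, is a factor if it contains
self-adjoint elements $X_i$ of norm one with
\begin{equation}\label{eqn:liminf}
\liminf_i\Phi^*_\phi(X_i:B_j)<+\infty\qquad\text{for each }j.
\end{equation}
This is \cite[Theorem 4.4]{shl}, and \cite[Theorem 4.5]{shl} is its non-tracial
form. (We refer throughout to the arXiv version.)

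Our purpose is to prove both statements by an elementary argument. As in
\cite{shl}, we approximate a central projection by a projection $p\in B_j$. The
proof in \cite{shl} then bounds $\Phi^*_\phi$ from below, using a free product
with $L(\mathbb{F}_2)$, factoriality of a centralizer, and a formula for the
Fisher information of matrix entries. We show instead that the corner
$pX(1-p)$ has full support on one side. Hence $p$ and $1-p$ are comparable,
which in a finite algebra is impossible for $p$ close to a non-trivial central
projection. The entire tracial proof consists of Lemma \ref{lem:corner} and
Theorem \ref{thm:tracial}. When $M$ has no trace, we make the comparison in the
core. Our proof also needs no uniformity in $j$ in \eqref{eqn:liminf}, whereas
the argument in \cite{shl}, as written, does (see \S\ref{sec:tracial}).

The closest later result is due to Dabrowski \cite[Theorem 4]{dab}, following a
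remark of Peterson: for a trace, $W^*(X,B)$ is a factor if $\Phi^*(X:B)<\infty$
and $B$ contains a diffuse element. This implies the criterion when $\phi$ is a
trace and the $B_j$ are diffuse. Its proof rests on closability of the free
difference quotient and on Dirichlet forms. The method was extended by Nelson
\cite{nel} to eigenoperators of the modular group, and by Lee \cite{lee} to
completely positive covariances. We use neither closability nor diffuseness.

Lemma \ref{lem:corner} belongs to the family of results on atoms, zero divisors
and maximal rank in \cite{msw}, \cite{cs}, \cite{msy}; see also \cite{nel},
\cite{lee}. Testing the conjugate relation on a resolvent is a familiar device
for one variable (see e.g.\ \cite[Chapter 8]{ms}). What we add is the
observation that this device works for corners and for any state, and that its
conclusion is enough for factoriality.

At the end of the paper we note that our two lemmas also give a few-line proof
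of \cite[Theorem 4.1]{shl}, which restricts the states on a finite algebra for
which conjugate variables can exist.

\section{Conjugate Variables and Corners.}

\subsection{Conjugate variables.}

Let $\phi$ be a faithful normal state on a von Neumann algebra $M$, with modular
group $\sigma_t$ and centralizer $M^\phi$. We view $M$ inside $L^2(M,\phi)$,
with $\langle x,y\rangle=\phi(x^*y)$. Subalgebras are unital von Neumann
subalgebras. The left and right supports of $y\in M$ are denoted by $\ell(y)$
and $r(y)$; they are equivalent projections.

Let $X=X^*\in M$ and let $B\subset M$ be a subalgebra. The condition
$\Phi^*_\phi(X:B)<\infty$ means that the conjugate variable
$\xi=J_\phi(X:B)\in L^2(M,\phi)$ exists. Written out on monomials, its defining
property \cite[\S2.2]{shl} is
\begin{equation}\label{eqn:conj}
\langle\xi,b_0W_1b_1\cdots W_nb_n\rangle
=\sum_{k=1}^n\phi(XW_k)\,\phi(b_0W_1\cdots b_{k-1})\,\phi(b_kW_{k+1}\cdots b_n),
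\end{equation}
where $b_k\in B$ and each $W_k$ is a translate $\sigma_{t_k}(X)$. This is the
only property of $\xi$ that we use.

Both sides of \eqref{eqn:conj} are linear and $\sigma$-weakly continuous in each
$W_k$. So \eqref{eqn:conj} holds for all $W_k$ in the $\sigma$-weakly closed span
$V_X$ of the translates of $X$. Note that $V_X^*=V_X$. (The same continuity in
each $b_k$ shows that nothing is lost by taking $B$ weakly closed.)

\subsection{Supports of a corner.}

\begin{lem}\label{lem:corner}
Assume that $\xi=J_\phi(X:B)$ exists. Let $W\in V_X$ satisfy $\phi(XW)\neq0$, let
$p,q\in B$ be projections, and set $y=pWq$. Then $\ell(y)=p$ or $r(y)=q$. In
particular, $p\precsim q$ or $q\precsim p$ in $M$.
\end{lem}

\begin{proof}
Put $c=\phi(XW)$ and $c'=\phi(XW^*)$. Apply \eqref{eqn:conj} to the word
$(yy^*)^ky$. Its letters $W$ contribute the first sum below, and its letters
$W^*$ the second:
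\[
\langle\xi,(yy^*)^ky\rangle
=c\sum_{i+j=k}\phi\bigl((yy^*)^ip\bigr)\,\phi\bigl(q(y^*y)^j\bigr)
+c'\sum_{i+j=k-1}\phi\bigl((yy^*)^iy\bigr)\,\phi\bigl((yy^*)^jy\bigr).
\]
Let $G=(\varepsilon+yy^*)^{-1}$ and $H=(\varepsilon+y^*y)^{-1}$. For
$\varepsilon>\Vert y\Vert^2$, multiply by $(-\varepsilon)^{-k}$ and sum over
$k\geq0$ to get
\begin{equation}\label{eqn:resolvent}
\varepsilon\langle\xi,Gy\rangle
=c\,\phi(\varepsilon Gp)\,\phi(\varepsilon qH)-c'\varepsilon\,\phi(Gy)^2.
\end{equation}
Both sides are real analytic in $\varepsilon>0$, so \eqref{eqn:resolvent} holds
for every $\varepsilon>0$.

Now let $\varepsilon\to0$. By bounded convergence,
\[
\varepsilon\Vert Gy\Vert_2^2
=\phi\bigl(\varepsilon y^*y(\varepsilon+y^*y)^{-2}\bigr)\to0 ,
\]
so the first and last terms of \eqref{eqn:resolvent} tend to zero by the
Cauchy--Schwarz inequality. Also $\varepsilon G\to1-\ell(y)$ and
$\varepsilon H\to1-r(y)$ strongly. Since $\ell(y)\leq p$ and $r(y)\leq q$, we are
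left with
\[
c\,\phi(p-\ell(y))\,\phi(q-r(y))=0.
\]
As $c\neq0$ and $\phi$ is faithful, one of these two projections is zero.
\end{proof}

\section{Comparison of Projections in the Core.}

This section is not needed for Theorem \ref{thm:tracial}. For $f\in L^1(\reals)$
and $x\in M$, write
\[
\hat f(s)=\int f(t)e^{ist}\,dt,\qquad \sigma_f(x)=\int f(t)\sigma_t(x)\,dt.
\]
If $X=X^*$ then $\sigma_f(X)\in V_X$. Let $\Delta$ be the modular operator, and
let $\mu_X$ be the spectral measure of $\log\Delta$ at the vector $X$. Then
\begin{equation}\label{eqn:mu}
\phi(X\sigma_f(X))=\int\hat f\,d\mu_X,\qquad
\Vert\sigma_f(X)\Vert_2^2=\int|\hat f|^2\,d\mu_X.
\end{equation}

The core $P=M\rtimes_\sigma\reals$ contains $M$ and a unitary group $e^{itK}$
implementing $\sigma_t$. The projections $E_a=1_{(a,\infty)}(K)$ commute with
$M^\phi$. We use two standard facts.
\begin{enumerate}
\item $P$ has a faithful normal semifinite trace with $\Tr(pE_a)=e^{-a}\phi(p)$
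for all projections $p\in M^\phi$ and all $a\in\reals$. This is Haagerup's
formula $\Tr(1_{(\gamma,\infty)}(h_\psi))=\psi(1)/\gamma$ (\cite{haa},
\cite[Chapter II]{terp}) for the functional $\psi=\phi(p\,\cdot)$, whose density
is $h_\psi=pe^K$.
\item If $\supp\hat f\subset[-\rho,\infty)$, then
$\sigma_f(x)E_0=E_{-\rho}\sigma_f(x)E_0$ for all $x\in M$. This is the addition
rule for Arveson's spectral subspaces (\cite{arv}, \cite[Chapter XI]{tak}).
\end{enumerate}

\begin{lem}\label{lem:core}
Let $\rho\in\reals$, $\supp\hat f\subset[-\rho,\infty)$ and $x\in M$, and let
$p,q\in M^\phi$ be projections. If $y=p\,\sigma_f(x)\,q$ has right support $q$,
then $\phi(q)\leq e^\rho\phi(p)$.
\end{lem}

\begin{proof}
The element $yE_0\in P$ has right support $qE_0$. By (2), its left support is at
most $pE_{-\rho}$. Hence by (1),
$\phi(q)=\Tr(qE_0)\leq\Tr(pE_{-\rho})=e^\rho\phi(p)$.
\end{proof}

\section{Factoriality.}

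\subsection{The tracial case.}\label{sec:tracial}

The following contains \cite[Theorem 4.4]{shl}, since \eqref{eqn:liminf}
provides for each $j$ an index $i$ with $\Phi^*_\phi(X_i:B_j)<\infty$.

\begin{thm}\label{thm:tracial}
Let $M$ have a faithful normal tracial state $\tau$, and let
$B_1\subset B_2\subset\cdots$ be subalgebras with weakly dense union. Let $\phi$
be any faithful normal state on $M$. Suppose that for each $j$ there is a
non-zero $X=X^*\in M$ with $\Phi^*_\phi(X:B_j)<\infty$. Then $M$ is a factor.
\end{thm}

\begin{proof}
Let $z$ be a central projection and let $\delta>0$. Choose $j$ and
$a=a^*\in B_j$ with $\tau((a-z)^2)<\delta/4$. Set $p=1_{[1/2,\infty)}(a)$ and
$q=1-p$. Since $a$ and $z$ commute, $(p-z)^2\leq4(a-z)^2$, and so
\begin{equation}\label{eqn:approx}
\tau(p(1-z))+\tau(qz)=\tau((p-z)^2)<\delta .
\end{equation}
By Lemma \ref{lem:corner} with $W=X$, either $q\precsim p$ or $p\precsim q$. In
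the first case $\tau(q(1-z))\leq\tau(p(1-z))$, so $\tau(1-z)<2\delta$. In the
second case $\tau(pz)\leq\tau(qz)$, so $\tau(z)<2\delta$. As $\delta$ is
arbitrary, $z$ is $0$ or $1$.
\end{proof}

Let us compare this with the quantitative route of \cite{shl}. For a projection
$p\in B$ and $q=1-p$, apply \eqref{eqn:conj} to $pXq+qXp=(2p-1)[p,X]$. This
gives at once
\[
\Vert\xi\Vert_2\,\Vert[X,p]\Vert_2\geq2\,\phi(X^2)\,\phi(p)\,\phi(1-p),
\]
which is the estimate of \cite[Lemma 4.3]{shl} when $\xi$ is normalized as in
\cite{voi5}. If $M$ is not a factor, this estimate forces the lower limits in
\eqref{eqn:liminf} to grow with $j$. That is a contradiction only if they are
bounded uniformly in $j$, and they need not be. For example, take a free
semicircular family $(S_k)$, put $B_j=W^*(S_1,\dots,S_j)$, and let every $X_i$
be the same multiple $X$ of $\sum2^{-k}S_k$. Then $\Phi^*(X:B_j)$ is finite and
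proportional to $4^j$.

\subsection{The non-tracial case.}

The next theorem contains \cite[Theorem 4.5]{shl}.

\begin{thm}\label{thm:nontracial}
Let $\phi$ be a faithful normal state on $M$, and let
$B_1\subset B_2\subset\cdots$ be subalgebras such that
$\bigcup_j(B_j\cap M^\phi)$ is weakly dense in $M^\phi$. Let $C<\infty$. Suppose
that for each $j$ there is $X=X^*\in M$ with $\Vert X\Vert=1$ and
$\Phi^*_\phi(X:B_j)<\infty$, such that the operator $R_X$ of right
multiplication by $X$ on $L^2(M,\phi)$ has norm at most $C$. Then $M$ is a
factor.
\end{thm}

\begin{proof}
We first find one function $f$ such that $\sigma_f(X)\neq0$ for all these $X$.
Let $k(t)=(e^{\pi t}+e^{-\pi t})^{-1}$, so that
$\hat k(s)=(e^{s/2}+e^{-s/2})^{-1}$. Let $f$ be the Fej\'er kernel with
$\hat f(s)=\max(1-|s|/\rho,0)$, where $\rho$ is so large that
$2C\Vert k-f*k\Vert_1<1$. Denote by $\Omega$ the cyclic vector and by
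$\mathcal J$ the modular conjugation. Since $R_X\in M'$, the operator
$b=\mathcal JR_X\mathcal J$ lies in $M$, and $\Vert b\Vert\leq C$. Moreover,
\[
b\Omega=\mathcal JX\Omega=\Delta^{1/2}X\Omega,\qquad
b^*\Omega=\Delta^{-1/2}\mathcal Jb\Omega=\Delta^{-1/2}X\Omega .
\]
Therefore $X=\sigma_k(b+b^*)$, and
$\Vert X-\sigma_f(X)\Vert\leq2C\Vert k-f*k\Vert_1<1$. Thus the self-adjoint
element $W=\sigma_f(X)$ is non-zero. Since $\hat f\geq0$, \eqref{eqn:mu} gives
$\phi(XW)>0$.

Now let $z$ be a central projection and let $\delta>0$. As $z\in M^\phi$, we find
just as in \eqref{eqn:approx} an index $j$ and a projection
$p\in B_j\cap M^\phi$ with
\[
\phi(p(1-z))+\phi(qz)<\delta,\qquad q=1-p.
\]
Take the variable $X$ belonging to this $j$, and apply Lemma \ref{lem:corner} to
$y=pWq$.

If $r(y)=q$, then $y(1-z)=p(1-z)\,W\,q(1-z)$ has right support $q(1-z)$. By
Lemma \ref{lem:core}, $\phi(q(1-z))\leq e^\rho\phi(p(1-z))$, and so
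$\phi(1-z)<(1+e^\rho)\delta$. If $\ell(y)=p$, then $y^*z=qz\,W\,pz$ has right
support $pz$. Hence $\phi(pz)\leq e^\rho\phi(qz)$, and
$\phi(z)<(1+e^\rho)\delta$. Since $\rho$ depends only on $C$, and $\delta$ is
arbitrary, $z$ is $0$ or $1$.
\end{proof}

\subsection{Non-tracial states on a finite algebra.}

The last statement is \cite[Theorem 4.1]{shl}. It was not used above.

\begin{thm}
Let $M$ be a finite von Neumann algebra with a faithful normal state $\phi$. If
$X=X^*\in M$ and $J_\phi(X:B)$ exists for some subalgebra $B$, then
$\sigma_t(X)=X$ for all $t$.
\end{thm}

\begin{proof}
Otherwise $\mu_X$ is not concentrated at $0$. Choose $f$ so that $\hat f\geq0$ is
smooth, has compact support in $(0,\infty)$ or in $(-\infty,0)$, and satisfies
$\int\hat f\,d\mu_X>0$. By \eqref{eqn:mu} and Lemma \ref{lem:corner} with
$p=q=1$, one of the two supports of $W=\sigma_f(X)$ equals $1$. Since $M$ is
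finite, both do. But one of $W$ and $W^*=\sigma_{\bar f}(X)$ has the form
$\sigma_g(X)$ with $\supp\hat g\subset[\gamma,\infty)$ for some $\gamma>0$.
Lemma \ref{lem:core} then gives $1\leq e^{-\gamma}$, a contradiction.
\end{proof}

\end{document}
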